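\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pc}[2]{\underset{#1}{\underline{\strut #2}}\hspace{0.8em}}

\title{A simpler proof of the genus formula for the $n$-prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ringel determined the genus of $K_n\times K_2$ for $n\not\equiv 5,9\pmod{12}$, and Sun settled the two remaining residues. We give a simpler proof for those residues. Both are derived from one list of triangles, no small order needs its own construction, and the exceptional value $n=9$ is handled without a computer.
\end{abstract}

\section{Introduction}

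The Map Color Theorem~\cite{RingelYoungs,Ringel-MapColor} states that, for $n\geq 3$, the complete graph $K_n$ has genus
$$\gamma(K_n)=\left\lceil\frac{(n-3)(n-4)}{12}\right\rceil.$$
Joining two copies of $K_n$ by a perfect matching gives the \emph{$n$-prism} $K_n\times K_2$. Ringel found its genus for ten residues modulo 12 by attaching known embeddings to their mirror images:

\begin{theorem}[Ringel~\cite{Ringel-nPrism}]
If $n\geq 2$ and $n\not\equiv 5,9\pmod{12}$, then $\gamma(K_n\times K_2)=\lceil (n-2)(n-3)/6\rceil$.
\label{thm-ringel}
\end{theorem}

The other two residues stayed open until Sun obtained the full formula:

\begin{theorem}[Sun~\cite{Sun-Prism}]
For $n\geq 2$,
$$\gamma(K_n\times K_2)=\left\lceil\frac{(n-2)(n-3)}{6}\right\rceil+
\begin{cases}1&\text{if } n\in\{5,9\},\\ 0&\text{otherwise.}\end{cases}$$
\label{thm-main}
\end{theorem}

The task is to embed $K_n$ so that some set of faces meets each vertex exactly once and all other faces are triangles. For $n\equiv 5\pmod{12}$, Sun builds index 3 current graphs out of two different ladders and flips edges in the derived embeddings, using an embedding of Mayer when $n=17$. For $n\equiv 9\pmod{12}$, he uses a family of index 1 current graphs, with a separate one for $n=21$, and then adds a handle, flips edges, and removes another handle. His lower bound for $n=9$ rests on a computer search.

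We reprove Theorem~\ref{thm-main} by deriving both residues from the same list of triangles. For $n\equiv 5\pmod{12}$, the new point is to cover most vertices by triangular faces, where Sun covers them by one long face. A classical triangulation then needs only a local change. For $n\equiv 9\pmod{12}$, we exchange a few entries of the list and arrive at the required embedding directly, with no handles or flips. Both constructions hold for every $n>9$ in their residue class. For $n=9$, we pass to embeddings of $K_5$ and $K_6$, which are small enough to examine by hand. Beyond standard facts about rotation systems, we quote only the Map Color Theorem and Theorem~\ref{thm-ringel}, both of which Sun also uses.

Several ingredients are borrowed. Our list is a minor variant of the one generated by Youngs's ladder for $K_{12s+5}-K_2$ (see \cite{Youngs} or \cite[\S9.2]{Ringel-MapColor}), and it is written in the spirit of the Bose triple systems used by Grannell \emph{et al.}~\cite{GGS}. Keeping all but a bounded part of that ladder is a strategy of Sun~\cite{Sun-Minimum}. Ringel~\cite{Ringel-nPrism} used a cover by triangles for $n\equiv 0\pmod{12}$. The reductions in Sections~\ref{sec-lower} and~\ref{sec-reflect} are due to Ringel and Sun, and we include their short proofs.

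\section{Background}

We refer to Gross and Tucker~\cite{GrossTucker} for the basic theory. All embeddings are cellular and orientable, so they correspond to rotation systems and satisfy $|V|-|E|+|F|=2-2g$. Walks are written as words in the vertices, and $uv$ is the \emph{arc} from $u$ to $v$. Faces are cyclic words $[v_1,\dotsc,v_\ell]$, and each arc occurs exactly once among the faces.

Our convention is that a face contains $uvw$ exactly when $w$ is immediately followed by $u$ in the rotation at $v$. We say that the face contributes the \emph{pair} $w\,u$ at $v$. For example, a triangle $[v,w,u]$ contributes $w\,u$ at $v$. A collection of closed walks is the set of faces of an embedding if and only if, at every vertex, the pairs chain together into one cyclic ordering of its neighbors. In particular, when all degrees are at least 3,
\begin{itemize}
\item[(R)] no face contains $uvu$, and if a face contains $uvw$, then no face contains $wvu$.
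\end{itemize}

\subsection{The lower bound}\label{sec-lower}

Following Sun~\cite{Sun-Prism}, a \emph{cotriangular patchwork}, or \emph{patchwork} for short, is a set of faces on which every vertex occurs exactly once and which includes all nontriangular faces.

\begin{proposition}[Ringel~\cite{Ringel-nPrism}, Sun~\cite{Sun-Prism}]
For $n\geq 3$, we have $\gamma(K_n\times K_2)\geq (n-2)(n-3)/6$. If equality holds, then some embedding of $K_n$ has a patchwork.
\label{prop-lower}
\end{proposition}
\begin{proof}
Give each arc of the matching weight $1/6$ and every other arc weight $1/3$. A face that uses the matching does so at least twice, and never on consecutive arcs, so every face has weight at least 1. Thus $|F|\leq (2n^2-n)/3$, and Euler's formula with $|V|=2n$ and $|E|=n^2$ gives the bound.

In the case of equality, every face avoiding the matching is a triangle. Delete one copy of $K_n$. At each remaining vertex, two corners merge into one and all other corners stay on their triangles. The faces through the merged corners form a patchwork.
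\end{proof}

\subsection{The triangles of Youngs's ladder}

Let $m=2k+1$, and take $3m$ vertices $a_i,b_i,c_i$, where $i\in\Z_m$. The \emph{translates} of a face are obtained by adding a constant to all subscripts. For a collection of faces closed under translation, the pairs at $a_0$, $b_0$, and $c_0$ determine those at all $3m$ vertices. Let $\mathcal{L}_k$ consist of the translates of the following triangles, for $1\leq j\leq k$:
$$\begin{array}{l|l|l|l}
\text{triangle}&\text{pairs at }a_0&\text{pairs at }b_0&\text{pairs at }c_0\\ \hline
\Delta_1(j)=[a_0,b_{-j},b_j]&b_{-j}\,b_j&a_{-j}\,b_{-2j},\ \ b_{2j}\,a_j&\\
\Delta_2(j)=[a_0,c_j,c_{-j}]&c_j\,c_{-j}&&a_j\,c_{2j},\ \ c_{-2j}\,a_{-j}\\
\Delta_3(j)=[b_0,c_{-j},c_j]&&c_{-j}\,c_j&c_{2j}\,b_j,\ \ b_{-j}\,c_{-2j}\\
\Delta_4(j)=[c_0,b_j,b_{-j}]&&b_{-2j}\,c_{-j},\ \ c_j\,b_{2j}&b_j\,b_{-j}\\
\Delta_5(j)=[b_0,a_{j-1},a_{-j}]&b_j\,a_{2j-1},\ \ a_{1-2j}\,b_{1-j}&a_{j-1}\,a_{-j}&\\
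\Delta_6(j)=[c_0,a_{1-j},a_j]&a_{2j-1}\,c_{j-1},\ \ c_{-j}\,a_{1-2j}&&a_{1-j}\,a_j
\end{array}$$

\begin{lemma}
At each of $a_0,b_0,c_0$, the pairs of $\mathcal{L}_k$ chain into two strings, which together contain each of the other $3m-1$ vertices once. The strings are
$$\begin{array}{llll}
a_0.&b_{-k}\cdots b_0&\text{and}\quad c_k\cdots c_0&\text{if $k$ is even,}\\
a_0.&b_{-k}\cdots c_0&\text{and}\quad c_k\cdots b_0&\text{if $k$ is odd,}\\
b_0.&a_0\cdots a_k&\text{and}\quad c_0,\\
c_0.&a_0\cdots a_{-k}&\text{and}\quad b_0.
\end{array}$$
\label{lem-strings}
\end{lemma}
\begin{proof}
For fixed $j$, the pairs form the blocks
\begin{equation}
\begin{array}{ll}
a_0.&b_{-j}\ b_j\ a_{2j-1}\ c_{j-1}\qquad\text{and}\qquad c_j\ c_{-j}\ a_{1-2j}\ b_{1-j},\\
b_0.&a_{j-1}\ a_{-j}\ b_{-2j}\ c_{-j}\ c_j\ b_{2j}\ a_j,\\
c_0.&a_{1-j}\ a_j\ c_{2j}\ b_j\ b_{-j}\ c_{-2j}\ a_{-j}.
\end{array}
\label{eq-blocks}
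\end{equation}
At $a_0$, each block for $j$ ends where the block of the other kind for $j-1$ begins. At $b_0$ and $c_0$, the block for $j$ ends where the block for $j+1$ begins. Every vertex appears once because each of $\pm j$, $\pm 2j$, and $\pm(2j-1)$ runs through the nonzero elements of $\Z_m$.
\end{proof}

\section{Reflecting a patchwork}\label{sec-reflect}

\begin{lemma}[Ringel~\cite{Ringel-nPrism}]
If an embedding of $K_n$ of genus $g$ has $h$ faces that together meet every vertex, then $\gamma(K_n\times K_2)\leq 2g+h-1$.
\label{lem-reflect}
\end{lemma}
\begin{proof}
Take a mirror copy of the embedding, and connect each of the $h$ faces to its image by a tube. The resulting surface has genus $2g+h-1$, and the matching can be drawn along the tubes without crossings.
\end{proof}

If the $h$ faces form a patchwork, they use $n$ arcs, so there are $n(n-2)/3$ other faces. Euler's formula then becomes
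\begin{equation}
2g+h-1=\frac{(n-2)(n-3)}{6}.
\label{eq-euler}
\end{equation}
Together with Proposition~\ref{prop-lower}, this gives:

\begin{corollary}
For $n\geq 3$, we have $\gamma(K_n\times K_2)=(n-2)(n-3)/6$ if and only if some embedding of $K_n$ has a patchwork.
\label{cor-patchwork}
\end{corollary}

\section{The two exceptions}

For $n=5$ and $n=9$, equation~\eqref{eq-euler} forces $h$ to be even, while $1\leq h\leq n/3$. Hence no embedding of $K_5$ has a patchwork. A patchwork of $K_9$ would consist of two faces, of lengths 4 and 5 or of lengths 3 and 6. These are the two cases that Sun excluded by computer.

Suppose that such a patchwork exists. Let $A$ be the vertex set of the shorter face $[a_0,a_1,\dotsc]$, with subscripts modulo $|A|$, and let $B$ be the vertex set of the longer face $H$. Any three vertices of $A$ are consecutive on the shorter face, so by (R), no other triangular face lies in $A$. In both cases we delete $A$ and study the embedding left on $B$. When walks are concatenated, their common end is written once.

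\begin{lemma}
No embedding of $K_9$ has a patchwork with face lengths $4$ and $5$.
\label{lem-45}
\end{lemma}
\begin{proof}
The rotation at $a_i$ has the form $a_{i+1}\ a_{i-1}\ U_i\ a_{i+2}\ V_i$, where $U_i$ and $V_i$ are nonempty words that together list $B$ once. The triangles on the arcs $a_{i+1}a_i$ and $a_{i+2}a_i$ show that $V_i$ ends where $U_{i+1}$ begins, and that $U_i$ ends where $V_{i+2}$ begins. Put
$$W_i=V_i\,U_{i+1}\,V_{i+3}\,U_i.$$
The closed walk $W=W_iW_{i+2}$ does not depend on $i$ and has 12 arcs. Consecutive arcs of $W$ are separated in the rotation at their common vertex only by edges to $A$, so $W$ becomes a face when $A$ is deleted. The three arcs of $B$ on neither $H$ nor $W$ form a triangular face.

We first determine $W$. Write $H=[0,1,2,3,4]$. By (R), the vertices of the triangle are not consecutive on $H$, so we may take it to be $[1,0,3]$. These two faces force the rotations at $0$, $1$, and $3$ to be $3\,1\,4\,2$, $\;2\,0\,3\,4$, and $4\,2\,1\,0$, respectively. Thus $W$ is made of the six paths
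$$\begin{array}{ccc}4132&4302&42\\ 214&204&24,\end{array}$$
taken alternately from the two rows. By (R), two paths in the same column cannot be consecutive in either order. This leaves
$$W=[413204214302]\qquad\text{or}\qquad W=[413243021420].$$

Choose $i$ so that $U_i$ or $V_i$ contains the arc $42$ in the first case, or the arc $24$ in the second. The words $W_i$ and $W_{i+2}$ have 14 letters in total and at least five each, so $W_i$ has at most nine. Since $U_i$ and $V_i$ partition $B$, the only possibilities are:
$$\begin{array}{c|c|c|c}
W&\{U_i,V_i\}&W_i&W_{i+2}\\ \hline
{[413204214302]}&\{042,13\}&132042&21430241\\
&\{421,30\}&421430&02413204\\
&\{0421,3\}&042143\text{ or }320421&30241320\text{ or }14302413\\ \hline
{[413243021420]}&\{1324,0\}&132430\text{ or }041324&02142041\text{ or }43021420\\
&\{2430,1\}&132430\text{ or }243021&02142041\text{ or }14204132
\end{array}$$
In each word of the last column, the first letter recurs among the last three, and the last letter occurs among the first three. But the prefix $V_{i+2}$ and the suffix $U_{i+2}$ have no letter in common, and one of them has at least three letters.
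\end{proof}

\begin{lemma}
No embedding of $K_9$ has a patchwork with face lengths $3$ and $6$.
\label{lem-36}
\end{lemma}
\begin{proof}
Now the rotation at $a_i$ is $a_{i+1}\ a_{i-1}\ P_i$, where $P_i$ is a Hamiltonian path on $B$ that ends where $P_{i+1}$ begins. Say that $P_1$ runs from $x$ to $y$, $P_2$ from $y$ to $z$, and $P_3$ from $z$ to $x$. After $A$ is deleted, the faces are $H$, the walk $W=P_1P_2P_3$ with 15 arcs, and three triangles. Each of $x,y,z$ occurs twice on $W$ and so lies on two of the triangles. Each other vertex lies on one. We may rename $x,y,z$ cyclically, and we may \emph{reflect}, that is, reverse all faces and exchange two of these three names.

Call an arc \emph{free} if it is on none of the three triangles. Every free arc lies on exactly one of $H,P_1,P_2,P_3$. Because of where the paths begin and end,
\begin{itemize}
\item[($*$)] each of $xy$, $yz$, $zx$ that is free lies on $H$.
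\end{itemize}
By (R), the triangles have different vertex sets, so they meet $\{x,y,z\}$ in $3,2,1$ or in $2,2,2$ vertices.

\medskip
\noindent\emph{Case 1: the vertex sets are $\{x,y,z\}$, $\{x,y,p\}$, and $\{z,q,r\}$.}
If the first triangle were $[x,z,y]$, then $H$ would contain $yzx$ by ($*$), contrary to (R). So we may take the triangles to be $[x,y,z]$, $[y,x,p]$, and $[z,q,r]$. The rotation at $z$ is $x\,y\,p\,q\,r$ or $x\,y\,q\,r\,p$. Reflecting with $x\leftrightarrow y$ and $q\leftrightarrow r$, we may assume the former, so $H$ and $W$ pass through $z$ only along $xzr$, $qzp$, and $pzy$. Extending these along free arcs, subject to (R), gives
\begin{align*}
P_1&\in\{xzrpqy,\ xqzpry,\ xrqpzy\},\\
H&\in\{[xzrypq],\ [xzryqp],\ [qzpxry],\ [pzyqxr],\ [pzyrxq]\}.
\end{align*}
Only four combinations are arc-disjoint, and each of them fails:
$$\begin{array}{c|c|l}
P_1&H&\text{contradiction}\\ \hline
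xzrpqy&[qzpxry]&P_2\text{ must be }yrxqpz\text{, which reverses }xry\\
xzrpqy&[pzyrxq]&P_2\text{ must end with }rqz\text{, which reverses }zqr\\
xqzpry&[pzyqxr]&H\text{ contains }rpz\text{, which reverses }zpr\\
xrqpzy&[xzrypq]&P_3\text{ must begin with }zpr\text{, but }rq\text{ and }ry\text{ are taken}
\end{array}$$

\medskip
\noindent\emph{Case 2: the vertex sets are $\{x,y,Z\}$, $\{y,z,X\}$, and $\{z,x,Y\}$.}
The free arcs are the six arcs among $X,Y,Z$, the arcs $xX$, $yY$, $zZ$ and their reverses, and the arcs of the three reversed triangles. By (R), no face follows a reversed triangle for two steps. Note also that two arc-disjoint Hamiltonian paths on $\{X,Y,Z\}$ go around this set in opposite directions. By ($*$), at most two of $xy,yz,zx$ are free, which gives three subcases.

\smallskip
(a) \emph{None is free.} The reversed triangles are $yxZ$, $zyX$, and $xzY$. If $P_1$ contains one of $xz,zy,yx$, then it is $xzZXYy$ or $xXYZzy$, so it uses two of the arcs $XY,YZ,ZX$. By cyclic symmetry, the same conclusion holds for $P_2$ and $P_3$. Hence at most one of $xz,zy,yx$ lies on a path. They cannot all lie on $H$, so exactly one lies on a path, and we may assume that $H$ contains $xzy$. This forces $H=[xzyYZX]$, which also uses two of $XY,YZ,ZX$, a contradiction.

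\smallskip
(b) \emph{Only $xy$ is free.} The reversed triangles are $xyZ$, $zyX$, and $xzY$. Neither $z$ nor $Z$ can be next to $xy$ on $H$, so $H$ is $[xyXZzY]$ or $[xyXzZY]$. Reflecting with $x\leftrightarrow y$ and $X\leftrightarrow Y$, we may assume the former. Then $P_1$ cannot end with $zy$, since $Zz$ is taken and $Xzy$ violates (R). So $P_1$ contains $zZ$, and $Y$ comes next because $H$ contains $XZz$. As $Xy$ is not free, $P_1=xXzZYy$. Now $xz$ must end $P_2$ and $zy$ must begin $P_3$, so each of these contains a Hamiltonian path on $\{X,Y,Z\}$. One of them needs two of the arcs $XZ,ZY,YX$, but $XZ$ and $ZY$ are taken.

\smallskip
(c) \emph{Both $xy$ and $yz$ are free.} The reversed triangles are $xyZ$, $yzX$, and $xzY$, and $H$ contains $xyz$. The arc $xz$ begins $P_1$ or ends $P_2$. Reflecting with $x\leftrightarrow z$ and $X\leftrightarrow Z$, we may assume the former. Then $P_2$ must use $xX$ and $Zz$, so $P_2=yYxXZz$. In both $H$ and $P_1$, the vertex $z$ is followed by a Hamiltonian path on $\{X,Y,Z\}$. Since $XZ$ is taken, one of these two paths is $ZYX$. The other neither reverses it nor starts at $Z$, so it is $YZX$. The path $P_1$ cannot contain $xzY$, so $H=[xyzYZX]$. But then $H$ contains $ZXx$ and $P_2$ contains $xXZ$, contrary to (R).
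\end{proof}

\begin{proposition}
We have $\gamma(K_5\times K_2)=2$ and $\gamma(K_9\times K_2)=8$.
\label{prop-exceptions}
\end{proposition}
\begin{proof}
No embedding of $K_5$ or $K_9$ has a patchwork, so the two genera exceed 1 and 7 by Proposition~\ref{prop-lower}. Deleting a vertex from a genus embedding of $K_{n+1}$ leaves a face that meets all remaining vertices, so $\gamma(K_n\times K_2)\leq 2\gamma(K_{n+1})$ by Lemma~\ref{lem-reflect}. Finally, $\gamma(K_6)=1$ and $\gamma(K_{10})=4$.
\end{proof}

\section{The ladder constructions}

We now close up the strings of Lemma~\ref{lem-strings} into rotations. Even $k$ leads to one residue and odd $k$ to the other.

\subsection{$n\equiv 5\pmod{12}$}

To \emph{flip} an edge lying between two triangles is to replace it by the other diagonal of their union. Besides two flips, we use the standard handle obtained by rearranging one rotation (see \cite{Ringel-MapColor,Sun-Minimum}).

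\begin{theorem}
For every $s\geq 1$, some embedding of $K_{12s+5}$ has a patchwork.
\label{thm-c5}
\end{theorem}
\begin{proof}
Let $k=2s$. Take two more vertices $x$ and $y$, fixed by translation, and add to $\mathcal{L}_k$ the translates of
$$[x,a_0,b_0],\quad [x,b_0,c_0],\quad [x,c_k,a_0],\quad [y,a_0,c_0],\quad [y,c_0,b_0],\quad [y,b_{-k},a_0].$$
By Lemma~\ref{lem-strings}, the pairs chain as follows:
$$\begin{array}{ll@{\qquad\quad}ll}
a_0.&x\ c_k\cdots c_0\ y\ b_{-k}\cdots b_0&x.&\cdots a_i\ b_i\ c_i\ a_{i-k}\cdots\\
b_0.&x\ a_0\cdots a_k\ y\ c_0&y.&\cdots a_i\ c_i\ b_i\ a_{i+k}\cdots\\
c_0.&y\ a_0\cdots a_{-k}\ x\ b_0
\end{array}$$
The rows for $x$ and $y$ are single cycles because $k$ generates $\Z_m$. We therefore have a triangular embedding of $K_{12s+5}$ minus the edge $(x,y)$. Modify it in three steps.
\begin{enumerate}
\item The edge $(b_2,c_2)$ lies on $[x,b_2,c_2]$ and $[y,c_2,b_2]$. Flip it to $(x,y)$.
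\item Delete $(a_{-1},b_{-1})$, creating the face $Q=[x,a_{-1},a_{-2},b_{-1}]$. Restore this edge by flipping $(c_{-2},c_0)$, which lies on $[a_{-1},c_0,c_{-2}]$ and $[b_{-1},c_{-2},c_0]$.
\item By \eqref{eq-blocks} with $j=1,2$, the rotation at $b_0$ is
$$(c_0\cdots b_2)\ (a_1\cdots c_{-2})\ (c_2\cdots y).$$
Exchange the last two groups. This merges three triangles into the face
$$[b_0,c_{-2},c_2,b_0,b_2,a_1,b_0,y,c_0].$$
Draw the two missing edges $(c_2,b_2)$ and $(c_0,c_{-2})$ in this face. They cut off two triangles and leave $Q'=[c_{-2},c_2,b_2,a_1,b_0,y,c_0]$.
\end{enumerate}
The graph is now complete, and $Q$ and $Q'$ are its only nontriangular faces. Together with $[a_0,c_1,c_{-1}]$ and $[a_2,b_1,b_3]$, they contain each of
$$x,\quad y,\quad a_{-2},\dotsc,a_2,\quad b_{-1},\dotsc,b_3,\quad c_{-2},\dotsc,c_2$$
exactly once. The remaining vertices are partitioned by
$$[c_i,a_i,a_{i+1}],\quad [a_{i+2},c_{i+3},c_{i+1}],\quad [c_{i+2},b_{i+3},b_{i+1}],\quad [a_{i+3},b_{i+2},b_{i+4}],$$
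where $i=4t-1$ and $1\leq t\leq s-1$. Each triangle we have selected is a translate of $\Delta_1(1)$, $\Delta_2(1)$, $\Delta_4(1)$, or $\Delta_6(1)$. It is still a face, since every triangle destroyed in the three steps had all its vertices on $Q$ and $Q'$.
\end{proof}

\subsection{$n\equiv 9\pmod{12}$}

\begin{theorem}
For every $s\geq 1$, some embedding of $K_{12s+9}$ has a patchwork.
\label{thm-c9}
\end{theorem}
\begin{proof}
Let $k=2s+1$, so that $3m=12s+9$. Remove from $\mathcal{L}_k$ the translates of
$$\Delta_1(1),\quad \Delta_1(k-1),\quad \Delta_2(k),\quad \Delta_3(k),\quad \Delta_4(k),\quad \Delta_5(2),\quad \Delta_6(1).$$
By \eqref{eq-blocks} and the relation $2k=-1$ in $\Z_m$, this cuts the strings of Lemma~\ref{lem-strings} into the following pieces, numbered in their original order:
$$\begin{array}{ll}
a_0.&\pc{1}{b_{-k}\cdots a_{-3}}\pc{2}{b_{-1}}\pc{3}{b_1\,a_1}\pc{4}{c_0}\pc{5}{c_k}\pc{6}{c_{-k}\,a_2\,b_{1-k}}\pc{7}{b_{k-1}\cdots b_2}\pc{8}{a_3\,c_1\,c_{-1}}\pc{9}{a_{-1}\,b_0}\\[16pt]
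b_0.&\pc{1}{a_0\,a_{-1}}\pc{2}{b_{-2}\cdots b_2}\pc{3}{a_1}\pc{4}{a_{-2}\cdots a_{1-k}}\pc{5}{b_3\cdots b_{-3}}\pc{6}{a_{k-1}\,a_{-k}\,b_1}\pc{7}{c_{-k}}\pc{8}{c_k}\pc{9}{b_{-1}\,a_k}\pc{10}{c_0}\\[16pt]
c_0.&\pc{1}{a_0}\pc{2}{a_1\cdots a_k}\pc{3}{c_{-1}}\pc{4}{b_k}\pc{5}{b_{-k}}\pc{6}{c_1}\pc{7}{a_{-k}}\pc{8}{b_0}
\end{array}$$
When $k=3$, piece 7 at $a_0$ and piece 4 at $b_0$ are single vertices. Now add the translates of the eight triangles below, along with the two long faces, each of which is invariant under translation:
$$\begin{array}{l|l|l|l}
\text{face}&\text{pairs at }a_0&\text{pairs at }b_0&\text{pairs at }c_0\\ \hline
{[a_0,b_0,c_0]}&b_0\,c_0&c_0\,a_0&a_0\,b_0\\
{[a_0,c_{-1},b_{-1}]}&c_{-1}\,b_{-1}&a_1\,c_0&b_0\,a_1\\
{[a_0,b_{-1},c_k]}&b_{-1}\,c_k&c_{-k}\,a_1&a_{-k}\,b_k\\
{[a_0,c_0,b_{-k}]}&c_0\,b_{-k}&a_k\,c_k&b_{-k}\,a_0\\
{[b_0,a_{1-k},a_{k-1}]}&a_{-3}\,b_{k-1},\ \ b_{1-k}\,a_3&a_{1-k}\,a_{k-1}&\\
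{[c_0,a_k,a_{-k}]}&a_1\,c_{-k},\ \ c_k\,a_{-1}&&a_k\,a_{-k}\\
{[b_0,c_k,c_{-k}]}&&c_k\,c_{-k}&b_k\,c_{-1},\ \ c_1\,b_{-k}\\
{[b_0,b_1,b_3]}&&b_1\,b_3,\ \ b_{-3}\,b_{-2},\ \ b_2\,b_{-1}&\\ \hline
{[\dotsc,a_i,b_{i+2},a_{i+1},\dotsc]}&b_2\,b_1&a_{-1}\,a_{-2}&\\
{[\dotsc,c_i,c_{i-1},\dotsc]}&&&c_{-1}\,c_1
\end{array}$$
The new pairs join the pieces in the cyclic orders
$$\begin{array}{ll}
a_0.&1,\ 7,\ 3,\ 6,\ 8,\ 2,\ 5,\ 9,\ 4,\\
b_0.&1,\ 4,\ 6,\ 5,\ 2,\ 9,\ 8,\ 7,\ 3,\ 10,\\
c_0.&1,\ 8,\ 2,\ 7,\ 4,\ 3,\ 6,\ 5.
\end{array}$$
Each order includes all the pieces, so our faces are those of an embedding of $K_{3m}$. One long face passes once through every $a_i$ and $b_i$, the other passes once through every $c_i$, and all remaining faces are triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-ringel} covers $n\not\equiv 5,9\pmod{12}$, and Proposition~\ref{prop-exceptions} covers $n=5$ and $n=9$. For every other $n$, Theorem~\ref{thm-c5} or Theorem~\ref{thm-c9} supplies a patchwork, and Corollary~\ref{cor-patchwork} gives the formula.
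\end{proof}

\begin{thebibliography}{GGS98}

\bibitem[GG\v{S}98]{GGS}
M.~J. Grannell, T.~S. Griggs, and J.~\v{S}ir\'a\v{n}.
Surface embeddings of Steiner triple systems.
\emph{J. Combin. Des.}, 6:325--336, 1998.

\bibitem[GT87]{GrossTucker}
J.~L. Gross and T.~W. Tucker.
\emph{Topological Graph Theory}.
Wiley, 1987.

\bibitem[Rin74]{Ringel-MapColor}
G.~Ringel.
\emph{Map Color Theorem}.
Springer, 1974.

\bibitem[Rin77]{Ringel-nPrism}
G.~Ringel.
On the genus of the graph $K_n\times K_2$ or the $n$-prism.
\emph{Discrete Math.}, 20:287--294, 1977.

\bibitem[RY68]{RingelYoungs}
G.~Ringel and J.~W.~T. Youngs.
Solution of the Heawood map-coloring problem.
\emph{Proc. Natl. Acad. Sci. USA}, 60:438--445, 1968.

\bibitem[Sun19]{Sun-Minimum}
T.~Sun.
Simultaneous current graph constructions for minimum triangulations and complete graph embeddings.
arXiv:1902.00152, 2019.

\bibitem[Sun20]{Sun-Prism}
T.~Sun.
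Settling the genus of the $n$-prism.
arXiv:2008.02077, 2020.

\bibitem[You70]{Youngs}
J.~W.~T. Youngs.
Solution of the Heawood map-coloring problem---Cases 3, 5, 6, and 9.
\emph{J. Combin. Theory}, 8:175--219, 1970.

\end{thebibliography}

\end{document}
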